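\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Critical infection rates and expected extinction times of the contact process on random graphs beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine corrections to mean-field behaviour for the contact process on random graphs of large mean degree. On the Erd\H{o}s-R\'enyi graph $G_{N,\sigma/N}$, the critical infection rate for exponentially long survival has an asymptotic expansion to all orders in $1/\sigma$, which starts with $1/\sigma-1/(6\sigma^3)$. In particular it lies strictly below $1/\sigma$ for large $\sigma$. We obtain a similar expansion for the configuration model. At infection rate $\lambda/\sigma$ with $\lambda>1$, we prove upper and lower bounds on the exponential growth rate of the expected extinction time. They agree up to and including the term of order $1/\sigma$, which we find in closed form.
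\end{abstract}

\paragraph{Keywords:} Contact process, critical infection rate, extinction time, asymptotic expansion.

\section{Introduction}

In the contact process \cite{Ha}, an infected node of a graph heals at rate $1$ and passes the infection to each neighbour at rate $\tau$. On an infinite graph the infection can survive forever once $\tau$ exceeds a critical rate. For the tree of constant degree $d$, Pemantle \cite{Pe} showed that this rate lies between $1/(d-1)$ and $1/(d-2)$. We use the graphical construction, monotonicity and self-duality as presented in \cite{Li}.

On a random graph with $N$ nodes, all initially infected, one studies the growth of the extinction time $T_N$. We write $\E[T_N]$ for its mean given the graph, and w.h.p.\ for `with probability tending to $1$ as $N\to\infty$'. A transition to exponential growth was established in \cite{LS,MV} for constant degree and in \cite{BNNS} for degrees with exponential tails. By results of Nam, Nguyen and Sly \cite{NNS} and of Jahnel, L\"uchtrath and M\"onch \cite{JLM}, it takes place at the critical rate $\tau_c$ of the limiting Galton-Watson tree.

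Cator and Don \cite{CD} gave explicit bounds for the location of the transition and for the speed of growth. Their Theorem 3.4 shows that on $G_{N,\sigma/N}$ the growth is exponential if $\tau>\tau_0(\sigma)$, where $\tau_0(\sigma)=(1+o(1))/\sigma$ is larger than $1/\sigma$. It also gives a lower bound on $N^{-1}\log\E[T_N]$. If $\lambda=\tau\sigma>1$ is fixed and $\sigma\to\infty$, this bound tends to
\[
\Phi_0(\lambda)=\log\lambda+\frac1\lambda-1,
\]
the growth rate on the complete graph. They leave upper bounds open. For the critical rate, the best bounds we know of are those of \cite{NNS}:
\[
\frac{1-o(1)}{\sigma}\le\tau_c(\sigma)\le\frac1{\sigma-1}.
\]

In this paper we find the true size of both correction terms. For the Erd\H{o}s-R\'enyi graph our main results are as follows.
\begin{enumerate}
\item There are rational numbers $a_4,a_5,\dots$ such that for every $k\ge3$, as $\sigma\to\infty$,
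\[
\tau_c(\sigma)=\frac1\sigma-\frac1{6\sigma^3}+\sum_{j=4}^k\frac{a_j}{\sigma^j}+O(\sigma^{-k-1}).
\]
\item Let $\lambda=\tau\sigma>1$ be fixed, $x_*=1-1/\lambda$ and $\psi'(z)=\sum_{j\ge0}(z+j)^{-2}$. For large $\sigma$, w.h.p.
\[
\frac{\log\E[T_N]}N=\Phi_0(\lambda)-\frac{x_*^2+2\psi'(2/x_*)-\psi'(1/x_*)}{\sigma}+O\Big(\frac{\log\sigma}{\sigma^{3/2}}\Big).
\]
\end{enumerate}
So for large $\sigma$ the condition $\tau\sigma\ge1$ suffices for exponential survival, with no correction at all. Exponential survival even occurs at some rates below $1/\sigma$, contrary to a remark following Theorem 3.4 of \cite{CD}.

The second result is proved in Sections \ref{sec:comp} and \ref{sec:ER}, where $\sigma$ may also grow with $N$. The birth-death comparison of \cite{CD} only keeps track of the number of infected nodes. We add finitely many statistics of the infected set, in the spirit of the perturbed test function method \cite{FK}. Section \ref{sec:CM} proves the first result in the generality of the configuration model, by solving the moment equations of the process on the tree. The main difficulty there comes from rare regions of high degree. We control them by modifying the tree recursion of \cite{BNNS}.

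For graphs of constant degree, expansions of this kind were computed non-rigorously by Deroulers and Monasson \cite{DM}. The effect of degree fluctuations on extinction times was studied, also non-rigorously, by Hindes and Assaf \cite{HA}.

\section{Comparison with the mean-field process}\label{sec:comp}

In this section $G=(V,E)$ is a fixed graph with $N$ nodes. Products and functions of vectors in $\mathbb R^V$ are taken coordinatewise, and $\av y=N^{-1}\sum_vy_v$. We assume that $G$ has a simple subgraph $G'=(V,E')$, with average degree $\delta$ and adjacency matrix $A$, such that $B=A/\delta-\one\one^T/N$, $g=B\one$ and $\eps=\delta^{-1/2}$ satisfy
\begin{equation}\label{eq:Q}
\|B\|\le M\eps,\qquad\max_v|g_v|\le M,\qquad\av{|g|^3}\le M\eps^3,\qquad|E\setminus E'|\le M\eps N.
\end{equation}
Here $\|\cdot\|$ is the spectral norm. Node $v$ has degree $\delta(1+g_v)$ in $G'$, so $\av g=0$. Put
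\[
\beta=\av{g^2},\qquad\eta=\eps^3+\eps N^{-1/2},\qquad\bar\eta=\eta\log\delta.
\]
The infection rate is $\tau=\lambda/\delta$, with $\lambda$ in a compact subset of $(1,\infty)$. Constants may depend on this subset and on $M$. We always take $\delta$ and $N/\delta$ sufficiently large, so that $\bar\eta$ is small and $N\eta$ is large.

We first solve two differential equations in the infected fraction $x\in[0,1]$. Let $x_*=1-1/\lambda$ and
\[
m=\max\{\lambda(1-x),1\},\qquad\kappa=m+\frac{\lambda x}m,\qquad f=\lambda\Big(1-\frac1m\Big),\qquad\omega=\lambda x|x-x_*|.
\]

\begin{lemma}\label{lem:ode}
There are Lipschitz functions $a,b$, vanishing for $x\ge x_*$, such that for $x\ne0,x_*$
\begin{equation}\label{eq:ode}
\omega a'+2\kappa a=-2f,\qquad\omega b'+\kappa b=(1-2x)f.
\end{equation}
The functions $Y_1=x(1-x)\big(\frac12x(m+1)a^2-a\big)$ and $Y_2=x\big(\frac12(m+1)b^2-b\big)$ satisfy $\int_0^{x_*}Y_i\,\omega^{-1}dx=c_i(\lambda)$, where
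\[
c_1(\lambda)=2\psi'(2/x_*)-x_*^2,\qquad c_2(\lambda)=2x_*^2-\psi'(1/x_*).
\]
\end{lemma}

\begin{proof}
Let $\mu=\lambda-1$ and write $x=x_*/(1+e^{\mu t})$ with $t\in\mathbb R$, so that $\dot x=-\omega$. Put $k=\lambda x$ and $n=m-1=\mu-k$. Then $\dot n=kn$, $|\ddot n|\le\mu\dot n$ and $\kappa=\lambda-\dot m/m$. For $c\in\{\lambda,2\lambda\}$ define
\[
\chi_c(t)=\int_0^\infty e^{-cs}\dot n(t+s)\,ds,\qquad u_c=n-\chi_c.
\]
We have $0\le\chi_c\le\dot n$ and $|\dot\chi_c|\le\mu\dot n$. Hence $u_c$ is a Lipschitz function of $x$ that vanishes at $x_*$. From $\dot\chi_c=c\chi_c-\dot n$ we get $\dot u_c=cu_c+n(2k-c)$. It follows that $a=-\lambda u_{2\lambda}/m^2$ and $b=u_\lambda/m$ solve \eqref{eq:ode}.

The function $w=x(1-x)$ satisfies $\dot w=-2\kappa w+x(m+1)$ and $wf=xn$. Therefore
\[
\tfrac d{dt}(w^2a^2)=2wx(m+1)a^2+4wxna,\qquad\tfrac d{dt}(wb^2)=x(m+1)b^2-2xn(1-2x)b.
\]
Both derivatives have integral zero over $\mathbb R$. With $J_c=\int(ck-2\dot n)u_c\,dt$, this gives
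\[
\int Y_1\,dt=-\int wa(1+xn)\,dt=\frac{J_{2\lambda}}{2\lambda^2},\qquad
\int Y_2\,dt=\int xb\big((1-2x)n-1\big)\,dt=-\frac{J_\lambda}{\lambda^2}.
\]
Integration by parts shows that $c\int k\chi_c=\mu^2/2+\int\dot n\chi_c$. Thus $J_c=c\mu-\frac32\mu^2+\int\dot n\chi_c$.

Finally, $\int n(t)k(t+s)\,dt=\mu\phi(\mu s)$ with $\phi(s)=s/(e^s-1)$. Differentiating twice gives $\int\dot n(t)\dot n(t+s)\,dt=\mu^3\phi''(\mu s)$. So, with $z=c/\mu$,
\[
\int\dot n\chi_c\,dt=\mu^2\int_0^\infty e^{-zs}\phi''(s)\,ds=\mu^2\big(z^2\psi'(z)-z-\tfrac12\big).
\]
We conclude that $J_c=c^2\psi'(c/\mu)-2\mu^2$, which proves the formulas.
\end{proof}

For a state $\xi\in\{0,1\}^V$, let
\[
x=\av\xi,\qquad\zeta=\xi-x\one,\qquad h=B\zeta,\qquad\ell=xg+h.
\]
In $G'$, a healthy node $v$ becomes infected at rate $\lambda(x+\ell_v)$. By \eqref{eq:Q}, the vectors $g$ and $h$ have bounded entries and $\av{g^2+h^2}=O(\eps^2)$. We will use the statistics
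\begin{gather*}
q_1=\av{\zeta h},\qquad q_2=\av{\zeta g}=\av h,\\
r_1=\av{h^2}-\eps^2x(1-x),\quad r_2=\av{\zeta h^2},\quad r_3=\av{gh},\quad r_4=\av{\zeta gh},\quad r_5=\av{\zeta g^2}.
\end{gather*}
Write $|q|^2=q_1^2+q_2^2=O(\eps^2)$. The following two functions measure how much $\xi$ differs from a randomly chosen set of the same size:
\[
\Psi_1=\sum_{i=1}^5\sqrt{r_i^2+\eta^2},\qquad\Psi_2=\av{|h|^3}+|q|^2.
\]

For a function $F$ of the state, let $\partial F$ be the vector with entries $N(F|_{\xi_v=1}-F|_{\xi_v=0})$. If healthy nodes flip at rate $\gamma_+\in[0,\lambda]$ and infected nodes at rate $\gamma_-\in[1,\lambda]$, the generator is
\[
\cL_0F=\av{(\gamma_+(1-\xi)-\gamma_-\xi)\,\partial F}.
\]
We call a vector $y$ \emph{negligible} if its entries are $O(1)$ and $\av{y^2}=O(\eps^4)$.

\begin{lemma}\label{lem:stat}
We have $\cL_0\Psi_i\le-\Psi_i+O(\eta)$ for $i=1,2$. The vector $\partial\Psi_2$ is negligible, and $\partial\Psi_1$ is $O(g^2+h^2)$ plus a negligible vector. Moreover, with $\Gamma=\gamma_++\gamma_-$,
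\begin{equation}\label{eq:q}
\partial q_1=2(h-q_2)+O(1/N),\quad\partial q_2=g,\quad\cL_0q_1=-2\Gamma q_1+O(1/N),\quad\cL_0q_2=-\Gamma q_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\one^\perp$. Infecting $v$ changes $\zeta$ and $h$ by column $v$ of $\Pi$ and of $B\Pi$, respectively. We have $(B\Pi)_{wv}=A_{wv}/\delta+O(1/N)$, $A_{vv}=0$ and $\Pi(\gamma_+(1-\xi)-\gamma_-\xi)=-\Gamma\zeta$. This gives \eqref{eq:q}. Since $\partial(q_i^2)=2q_i\partial q_i+O(1/N)$, it also deals with the term $|q|^2$ in $\Psi_2$.

Next let $F=\av{\varphi(\zeta,h,g)}$, where $\varphi$ is one of $h^2$, $\zeta h^2$, $gh$, $\zeta gh$, $\zeta g^2$, $|h|^3$. Each of these is affine in $\zeta$ and homogeneous of some degree $j\ge1$ in $(\zeta,h)$. Denoting partial derivatives by subscripts, Taylor's formula gives
\[
\partial F=\Pi\varphi_\zeta+\Pi B\varphi_h+\tfrac12\delta^{-2}(1-2\xi)\,A\varphi_{hh}+O(\eps^4+1/N).
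\]
The vector $\varphi_h$ is bounded and $\av{\varphi_h^2}=O(\eps^2)$. By \eqref{eq:Q}, $\partial F-\varphi_\zeta$ is therefore negligible. Since $\varphi_\zeta=O(g^2+h^2)$, and $\varphi_\zeta=0$ for $\varphi=|h|^3$, the claims on $\partial\Psi_i$ follow.

The vector of rates $\gamma=\gamma_+(1-\xi)+\gamma_-\xi$ satisfies $A\gamma/\delta=\av\gamma+O(|g|+|h|)$. Hence
\[
\cL_0F=-j\Gamma F+\tfrac12\eps^2\av\gamma\av{\varphi_{hh}}+O(\eta).
\]
Here $\av{\varphi_{hh}}=O(\eps)$, except that it equals $2$ for $\varphi=h^2$. Also $\cL_0[x(1-x)]=-2\Gamma x(1-x)+\av\gamma+O(1/N)$. So each of $r_1,\dots,r_5$ and $\av{|h|^3}$ satisfies $\cL_0F=-j\Gamma F+O(\eta)$.

Finally, $\sqrt{r^2+\eta^2}$ has second derivative at most $1/\eta$, and $\av{(\partial r_i)^2}=O(\eps^2)$. Thus
\[
\cL_0\sqrt{r_i^2+\eta^2}\le-\frac{r_i^2}{\sqrt{r_i^2+\eta^2}}+O\Big(\eta+\frac{\eps^2}{N\eta}\Big)\le-\sqrt{r_i^2+\eta^2}+O(\eta).\qedhere
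\]
\end{proof}

Let $\cL$ be the generator of the contact process on $G$, and put $\cH U=N^{-1}e^{NU}\cL e^{-NU}$. If $\partial U$ is bounded, then
\begin{equation}\label{eq:H}
\cH U=\av{\xi(e^{\partial U}-1)}+\lambda\av{(1-\xi)(x+\ell)(e^{-\partial U}-1)}+O(\eta),
\end{equation}
where the error accounts for the edges in $E\setminus E'$. We look for two nearly equal functions $U$ for which $\cH U$ has opposite signs.

Let $\tilde a(x),\tilde b(x)$ be the averages of $a,b$ over $[x,x+\sqrt\eta]$. They are Lipschitz, vanish for $x\ge x_*$, have second derivatives $O(\eta^{-1/2})$, and solve \eqref{eq:ode} up to $O(\sqrt\eta)$. Put
\[
Y=\eps^2Y_1+\beta Y_2,\qquad s_0=-\frac Y{\omega+x\sqrt\eta}.
\]
The function $Y/x$ has Lipschitz constant $O(\eps^2)$ and vanishes at $x_*$. So $s_0=O(\eps^2)$, $s_0'=O(1)$ and $\omega s_0=-Y+O(\eta)$. For constants $K_1,K_2\ge4$, define
\[
\Psi=K_1\Psi_1+K_2\Psi_2,\qquad W_1=\tfrac12\tilde aq_1+\tilde bq_2,\qquad W^\pm=\int_0^x(\log m+s_0)+W_1\pm\Psi.
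\]
In the next two lemmas the constants in $O_K$ may depend on $K_1$ and $K_2$, those in $O_{K_1}$ on $K_1$, and those in $O$ on neither.

\begin{lemma}\label{lem:W}
If first $K_1$ and then $K_2$ is chosen large enough, then in every state
\[
\pm\cH W^\pm\ge\tfrac12\Psi-O_K(\eta)\qquad\text{and}\qquad\cL\Psi\le-\tfrac12\Psi+O_K(\eta).
\]
\end{lemma}

\begin{proof}
Take $\gamma_-=m$ and $\gamma_+=\lambda x/m$, so that $\Gamma=\kappa$ and $\cL_0x=-\omega$. Write $\partial W^\pm=\log m+z$ and $z_0=\tilde ah+\tilde bg$. By Lemma \ref{lem:stat},
\begin{equation}\label{eq:z}
z=z_0+\vartheta+O_{K_1}(g^2+h^2)+y,
\end{equation}
where $\vartheta_v=O(|q|)$ depends on $v$ only through $\xi_v$, and $y$ is negligible with constants depending on $K_1,K_2$. We have $x(m-1)=fx(1-x)$ and $\av{(1-\xi)\ell}=(1-2x)q_2-q_1$. So \eqref{eq:H} can be written as
\begin{gather*}
\cH W^\pm=f\big(q_1-(1-2x)q_2\big)-\cL_0W_1-Y\mp\cL_0\Psi+\mathcal R(z)+O_K(\eta),\\
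\mathcal R(z)=m\av{\xi(e^z-1-z)}+\frac\lambda m\big\langle(1-\xi)\big(x(e^{-z}-1+z)+\ell(e^{-z}-1)\big)\big\rangle.
\end{gather*}
By \eqref{eq:q}, and because $1/(N\sqrt\eta)\le\sqrt\eta$,
\[
\cL_0W_1=-\tfrac12(\omega\tilde a'+2\kappa\tilde a)q_1-(\omega\tilde b'+\kappa\tilde b)q_2+O(\sqrt\eta|q|+1/N).
\]
By \eqref{eq:ode}, the first two terms of $\cH W^\pm$ therefore cancel up to $O(\Psi_2+\eta)$.

The expression averaged in $\mathcal R$ has derivative $O_K(|z|+|\ell|)$ in $z$. By Cauchy-Schwarz, removing $y$ from \eqref{eq:z} changes $\mathcal R$ by $O_K(\eps^3)$. After this removal we expand to second order. The terms of higher order are $O_{K_1}(\av{|g|^3+|h|^3}+|q|^3)$. The quadratic terms containing $\vartheta$ are $O(|q|^2)$, since the averages of $g$ and $h$ against $\xi$ and $1-\xi$ are $O(|q|)$. Thus
\[
\mathcal R(z)=\tfrac12\av{\gamma z_0^2}-\frac\lambda m\av{(1-\xi)\ell z_0}+O_{K_1}(\Psi_2)+O_K(\eta).
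\]
The two averages are linear combinations of $\av{h^2}$, $\beta$ and $r_2,\dots,r_5$. They vanish for $x\ge x_*$. For $x<x_*$ we have $\av\gamma=x(m+1)$ and $\lambda(1-x)=m$, so together they contribute
\[
\tfrac12x(m+1)\big(\tilde a^2\eps^2x(1-x)+\tilde b^2\beta\big)-\tilde a\eps^2x(1-x)-x\tilde b\beta+O(\Psi_1)=Y+O(\Psi_1+\eta).
\]
With Lemma \ref{lem:stat} we obtain $\pm\cH W^\pm\ge\Psi-O(\Psi_1)-O_{K_1}(\Psi_2)-O_K(\eta)$, which gives the first claim.

For the second claim take $\gamma_-=1$ and $\gamma_+=\lambda x$. Then
\[
\cL\Psi=\cL_0\Psi+\lambda\av{(1-\xi)\ell\,\partial\Psi}+O_K(\eta)\le-\Psi+O_{K_1}(\Psi_2)+O_K(\eta).\qedhere
\]
\end{proof}

The remaining error $O_K(\eta)$ can be absorbed by a small function of $x$. For $x\ge\bar\eta/2$ and a constant $L$, let
\[
s=\frac{L\eta}{\omega+x\sqrt\eta},\qquad U^\pm=W^\pm\pm\int_{\bar\eta}^xs.
\]
The set $\mathcal M=\{x\ge x_*-\sqrt{\bar\eta},\ \Psi\le\bar\eta\}$ will play the role of the metastable region.

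\begin{lemma}\label{lem:U}
If $K_1$, $K_2$ and $L$ are chosen large enough in this order, then in all states with $x\ge\bar\eta$ we have $\cH U^+\ge\eta$ and $\cH U^-\le\one_{\mathcal M}$.
\end{lemma}

\begin{proof}
For fixed $L$ we have $s\to0$ uniformly as $\delta\to\infty$, and $x|s'|=O(L)$. Let
\[
\Sigma_-=m\av{\xi e^z},\qquad\Sigma_+=\frac\lambda m\av{(1-\xi)(x+\ell)e^{-z}}.
\]
Both are $O_K(x)$. Since $L/N\le\eta$ for large $N/\delta$, \eqref{eq:H} gives
\begin{equation}\label{eq:shift}
\cH U^\pm-\cH W^\pm=(e^{\pm s}-1)\Sigma_-+(e^{\mp s}-1)\Sigma_++O_K(\eta).
\end{equation}
For $z=\ell=0$ the two sums would be $\Sigma_-^0=mx$ and $\Sigma_+^0=\lambda x(1-x)/m$, and $\Sigma^0_--\Sigma^0_+=\omega$.

First let $x\le x_*/2$, so that $\omega$ is of order $x$. Then $\Sigma_\pm-\Sigma_\pm^0=O_K(\av{w(|z|+|g|+|h|)})$, where the weight $w=\xi+(x+\ell)+|\zeta|$ is nonnegative and bounded, with $\av w=O(x)$. By \eqref{eq:z}, $\av{|z|^3+|g|^3+|h|^3}=O_K(\Psi_2+\eta)$. The inequality $|u|\le\theta+\theta^{-2}|u|^3$, with a small constant $\theta$, now gives $\Sigma_--\Sigma_+\ge\frac34\omega-O_K(\Psi_2+\eta)$. Since $s$ is small, \eqref{eq:shift} and Lemma \ref{lem:W} yield
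\[
\pm\cH U^\pm\ge\tfrac12s\omega-O_K(\eta)\ge\tfrac14L\eta-O_K(\eta)\ge\eta.
\]

Now let $x>x_*/2$. Expanding $e^{\pm z}$ to first order gives $\Sigma_\pm=\Sigma_\pm^0+O(|q|)+O_K(\eps^2)$. We expand \eqref{eq:shift} to second order in $s$ and apply Young's inequality to $s|q|$ and $s\eps^2$. The result is
\[
\cH U^\pm-\cH W^\pm=\pm s\omega+\Theta s^2+O(|q|^2)+O_K(\eta),
\]
where $\Theta$ lies between two positive constants that do not depend on $K_1,K_2,L$. For large $K_2$ the term $O(|q|^2)$ is at most $\Psi/4$ in absolute value. Hence
\[
\cH U^+\ge s\omega+\Theta s^2-O_K(\eta),\qquad\cH U^-\le-s\omega+\Theta s^2-\tfrac14\Psi+O_K(\eta).
\]
If $\omega\ge\sqrt\eta$ then $s\omega\ge L\eta/2$, and otherwise $s^2\ge L^2\eta/4$. So $\cH U^+\ge\eta$ for large $L$. If $x<x_*-\sqrt{\bar\eta}$, then $s\omega\ge L\eta/2$ and $s/\omega=O(L/\log\delta)$, so $\cH U^-\le0$. In any case $s^2=O(L^2\eta)$. So $\cH U^-\le1$, and $\cH U^-\le0$ if $\Psi>\bar\eta$.
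\end{proof}

These test functions bound the extinction time from both sides.

\begin{proposition}\label{prop:main}
Suppose that $G$ satisfies \eqref{eq:Q} and that $\delta$ and $N/\delta$ are large enough. The extinction time $T$ of the contact process with rate $\lambda/\delta$, started with all nodes infected, satisfies
\[
\frac{\log\E[T]}N=\Phi_0(\lambda)-\frac{c_1(\lambda)}\delta-c_2(\lambda)\beta+O(\bar\eta).
\]
\end{proposition}

\begin{proof}
Fix $K_1,K_2,L$ as above, and let $\Phi=\Phi_0-c_1/\delta-c_2\beta$. The integrals of $s$ and of $|s_0+Y/\omega|$ are $O(\bar\eta)$, so
\[
U^\pm=\int_0^x(\log m-Y/\omega)+W_1\pm\Psi+O(\bar\eta).
\]
By Lemma \ref{lem:ode} the integral equals $\Phi$ for $x\ge x_*$. With $u=\max\{x_*-x,0\}$, it lies between $\Phi-Cu^2-O(\eta)$ and $\Phi-u^2/C+O(\eta)$ for some constant $C$. Also $W_1=O(u|q|)$ and $W_1=O(x)$. It follows that
\[
\pm U^\pm\ge-O(\bar\eta)\ \text{ if }x<\bar\eta,\qquad U^-\ge\Phi-O(\bar\eta)\ \text{ on }\mathcal M,\qquad U^+\le\Phi+O(\bar\eta)\ \text{ if }\Psi\le\bar\eta.
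\]
Let $T'\le T$ be the first time that $x<\bar\eta$, and note that $\log N=O(N\bar\eta)$.

In the fully infected state $\zeta=h=0$, so this state belongs to $\mathcal M$. Dynkin's formula for $e^{-NU^-}$ at time $T'$ gives
\[
e^{-O(N\bar\eta)}\le(1+N\E[T'])\,e^{-N\Phi+O(N\bar\eta)}.
\]
This is the lower bound.

For the upper bound, start from any state with $x\ge\bar\eta$. Before time $T'$ we have $\cL e^{-NU^+}\ge e^{-NU^+}$. By Dynkin's formula, the expected time spent in $\{\Psi\le\bar\eta\}$ before $T'$ is at most $e^{N\Phi+O(N\bar\eta)}$. By the bound on $\cL\Psi$ in Lemma \ref{lem:W}, the expected time spent in $\{\Psi>\bar\eta\}$ before $T'$ is at most $O(1+\eta\E[T'])/\bar\eta\le N+\frac12\E[T']$. Thus $\E[T']\le e^{N\Phi+O(N\bar\eta)}$.

A set of fewer than $\bar\eta N$ nodes has total degree $O(\delta\bar\eta N)$ in $G$. With probability at least $e^{-O(N\bar\eta)}$, all its nodes heal within one time unit and none of them transmits. Repeating this attempt until it succeeds gives the upper bound.
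\end{proof}

\section{Extinction times on the Erd\H{o}s-R\'enyi graph}\label{sec:ER}

We treat the sparse and the dense case together. Let $p=p(N)\to0$, and let $\sigma=Np$ be at least a sufficiently large constant. In this section $\bar\eta=(\sigma^{-3/2}+(\sigma N)^{-1/2})\log\sigma$.

We use the following case of a result of Le, Levina and Vershynin \cite[Theorem 2.1]{LLV}. With probability at least $1-1/N$, whenever we delete the edges at no more than $10N/\sigma$ nodes of $G_{N,p}$ and all remaining degrees are at most $2\sigma$, the resulting adjacency matrix satisfies $\|A-p\one\one^T\|=O(\sqrt\sigma)$.

\begin{lemma}\label{lem:ER}
W.h.p., $G_{N,p}$ satisfies \eqref{eq:Q} with an absolute constant $M$, with $\delta/\sigma=1+O(\bar\eta)$ and with $\beta=1/\sigma+O(\bar\eta)$.
\end{lemma}

\begin{proof}
Write the degrees as $\sigma+\sqrt\sigma X_v$. Each moment of $X_v$ is bounded, $\E X_v=-p/\sqrt\sigma$ and $\E X_v^2=1+O(p)$. Every edge affects only two degrees, so the Hoeffding decomposition gives $\mathrm{Var}\sum_vX_v^j\le2\sum_v\mathrm{Var}X_v^j=O(N)$. Let $\theta=\sigma^{-1}+N^{-1/2}\log\sigma$, and note that $\theta\sqrt N\to\infty$. By Chebyshev's inequality, w.h.p.
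\[
\av X=O(\theta),\qquad\av{X^2}=1+O(\theta+p),\qquad\av{X^6}=O(1).
\]
So there are $O(N\sigma^{-3})$ nodes of degree above $2\sigma$, and their total degree is $O(N\sigma^{-2})$. Delete their edges to obtain $G'$.

Let $\sqrt\sigma Z_v$ be the number of edges that $v$ loses. Then $\av Z=O(\sigma^{-5/2})$. We have $Z_v\le2\sqrt\sigma$ if $X_v\le\sqrt\sigma$, and $Z_v\le2X_v$ otherwise, so $\av{Z^3}=O(\sigma^{-3/2})$. Now
\[
\delta=\sigma+\sqrt\sigma\av{X-Z},\qquad g=\frac{\sqrt\sigma}\delta\big(X-Z-\av{X-Z}\big).
\]
This gives the claims about $\delta$, $\beta$ and $g$. The bound on $\|B\|$ follows from the quoted theorem and $|\delta-\sigma|=O(\sqrt\sigma)$.
\end{proof}

\begin{theorem}\label{thm:ER}
For each compact set $\Lambda\subset(1,\infty)$ there are constants $\sigma_0$ and $C$ with the following property. Suppose that $p\to0$, $\sigma=Np\ge\sigma_0$ and $\lambda=\tau\sigma\in\Lambda$. Then on $G_{N,p}$, w.h.p.
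\[
\Big|\frac{\log\E[T_N]}N-\Phi_0(\lambda)+\frac{c(\lambda)}\sigma\Big|\le C\big(\sigma^{-1/2}+p^{1/2}\big)\frac{\log\sigma}\sigma,
\]
where $c(\lambda)=x_*^2+2\psi'(2/x_*)-\psi'(1/x_*)$ and $x_*=1-1/\lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ER}, Proposition \ref{prop:main} applies with $\tau\delta=\lambda+O(\bar\eta)$ in place of $\lambda$. The functions $\Phi_0,c_1,c_2$ are smooth, and $c=c_1+c_2$.
\end{proof}

In particular the lower bound of \cite[Theorem 3.2(2)]{CD} is sharp when $Np\to\infty$ and $p\to0$. The coefficient can also be written as
\[
c(\lambda)=x_*^2\Big(1-2\sum_{j\ge0}\frac{(-1)^j}{(2+jx_*)^2}\Big)\in\big(\tfrac12x_*^2,\,x_*^2\big).
\]
So for fixed $\lambda>1$ and large constant $\sigma$, the growth rate is strictly smaller than on the complete graph.

\section{Critical rates in the configuration model}\label{sec:CM}

Let the degrees be i.i.d.\ copies of a random variable $D$ with mean $\delta$. We assume that
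\begin{equation}\label{eq:tail}
\E[e^{20D/\delta}]\le M
\end{equation}
for a constant $M$, that $\delta$ is large, and that $0<\tau\le2/\delta$. In this section $\E$ includes the average over the random tree, except in $\E[T_N]$.

Write $(D)_j=D(D-1)\cdots(D-j+1)$. Let $D^{(j)}$ have the law of $D-j$ biased by $(D)_j$, and put
\[
\nu_j=\E[D^{(j)}]=\frac{\E[(D)_{j+1}]}{\E[(D)_j]},\qquad\lambda_j=\tau\nu_j.
\]
Each statement below involves only finitely many $j$, all smaller than $\delta/2$ when $\delta$ is large. By Jensen's inequality, $\nu_1\ge\delta-1$ and $\E[(D)_j]\ge(\delta-j)^j$. Hence \eqref{eq:tail} gives
\begin{equation}\label{eq:tailj}
\E[e^{9\tau D^{(j)}}]\le C_j,\qquad\lambda_j\le C_j,
\end{equation}
where $C_j$ depends only on $j$ and $M$.

Let $\cT$ be the Galton-Watson tree with offspring distribution $D^{(1)}$. Let $\tau_c$ be the infimum of the rates at which the infection, started from the root of $\cT$, survives with positive probability. For a finite tree $H$, we form $\cT_H$ by joining each $v\in H$ to the roots of $D^{(\deg v)}$ copies of $\cT$. All choices are independent, and $\deg v$ is the degree in $H$. If $H$ is a single node, $\cT_H$ is the local limit of the random graph.

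For $\tau>\tau_c$ there is $c>0$ such that $\E[T_N]\ge e^{cN}$ w.h.p.\ \cite[Theorems 5 and 6]{NNS}. If the process dies out on the local limit, then $N^{-1}\log\E[T_N]\to0$ in probability, by the following argument of \cite{JLM}. By duality, the infected fraction at a large fixed time is arbitrarily small. Such a set has small total degree, so it heals in one time unit at an arbitrarily small exponential cost, and the attempt can be repeated. Both facts also hold for $G_{N,\sigma/N}$, with $D\sim\mathrm{Pois}(\sigma)$. Lemma \ref{lem:key} will show that the second one applies for $\tau<\tau_c$. So our task is to locate $\tau_c$.

\subsection{Occupation times on trees}

On a given tree $T$, let $p_t(u,v)$ be the probability that $v$ is infected at time $t$ if initially only $u$ is. Put $R_T(u,v)=\int_0^\infty p_t(u,v)\,dt$. This function is symmetric by duality.

The next lemma uses the device of \cite{BNNS} of postponing a recovery until the descendants are healthy. Close to $\tau_c$, waiting for all descendants takes too long. Outside a set $K$ we therefore wait only for those infections that will come back.

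\begin{lemma}\label{lem:core}
Let $K$ be a subtree of a finite tree $T$, and let $n_u$ be the number of neighbours of $u\in K$ outside $K$. For such a neighbour $w$, let $T_w$ be its component in $T\setminus K$, and assume that $\sum_yR_{T_w}(w,y)^2\le1/\tau$. Then for $v,z\in K$,
\[
R_T(v,z)\le\sum_{K'\ni v,z}\tau^{|K'|-1}\prod_{u\in K'}e^{\tau n_u},
\]
where $K'$ runs over the subtrees of $K$.
\end{lemma}

\begin{proof}
We enlarge the process twice. First, whenever $u\in K$ transmits to an outside neighbour $w$, we start a new independent contact process on $T_w$ from $w$. This copy transmits to $u$ at rate $\tau$ while $w$ is infected in it. The result dominates the original process: in a coupling, let every infected node outside $K$ use the clocks of the copy from which its infection stems.

Sample each copy completely when it starts, and call it \emph{pending} until its last transmission to $u$. A copy that never transmits to $u$ is never pending. On $T_w$ we have $p_{s+t}(w,w)\le\sum_yp_s(w,y)p_t(y,w)$. So the mean pending time is at most
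\[
\tau\int_0^\infty t\,p_t(w,w)\,dt\le\tau\sum_yR_{T_w}(w,y)^2\le1.
\]

Second, root $K$ at $v$. Suppress the recoveries of $u\in K$ as long as a child of $u$ in $K$ is infected or a copy started by $u$ is pending. Transmissions towards the root now have no effect. All infected periods of $u$ have the same law. Let $b_u$ be their mean length, and let $b_u(z)$ be the mean time that a descendant $z$ is infected during such a period.

To compute these means, reinfect $u$ immediately after each recovery. Its branches then evolve independently. A child $w\in K$ alternates between healthy periods of mean $1/\tau$ and infected periods of mean $b_w$. The number of pending copies started by $u$ converges in law to a Poisson variable with some mean $\beta_u\le\tau n_u$. Computing the long-run recovery rate of $u$, and the fraction of time that $z$ is infected, renewal theory gives
\[
\frac1{b_u}=e^{-\beta_u}\prod_w\frac1{1+\tau b_w},\qquad\frac{b_u(z)}{b_u}=\frac{\tau b_{w'}(z)}{1+\tau b_{w'}}.
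\]
Here $w$ runs over the children of $u$ in $K$, $w'$ is the child in the direction of $z$, and $b_z(z)=b_z$. Expanding these recursions gives $b_v(z)=\sum_{K'\ni v,z}\tau^{|K'|-1}\prod_{u\in K'}e^{\beta_u}$. Since $R_T(v,z)\le b_v(z)$, the lemma follows.
\end{proof}

We now add spontaneous infections at rate $\alpha\in(0,1]$ at every node. In the stationary state that we consider, a node is infected if some infection path leads to it from an earlier spontaneous infection. By duality, given the tree, $v$ is infected with probability
\begin{equation}\label{eq:dual}
\rho_v=1-\E\Big[\exp\Big(-\alpha\int_0^\infty|I_t^v|\,dt\Big)\Bigm|\text{tree}\Big],
\end{equation}
where $I^v_t$ is the ordinary contact process started from $v$. This process does not explode, since $\nu_1<\infty$. So $\rho_v$ tends to its survival probability as $\alpha\downarrow0$.

Let $\bar\rho$ be the mean of $\rho_v$ for the root of $\cT$. Note that $\bar\rho\ge\alpha/(1+\alpha)\ge\alpha/2$. From here on, constants may depend on $M$, on $H$ and on the order of the expansion, but not on $\tau$, $\alpha$ or $\delta$.

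\begin{lemma}\label{lem:key}
On $\cT_H$ we have $\E[R(u,v)\rho_z]=O(\tau^{\mathrm{dist}(u,v)}\bar\rho)$ for all $u,v,z\in H$. In particular $\E[\rho_z]=O(\bar\rho)$.
\end{lemma}

\begin{proof}
By monotone convergence we may cut all copies of $\cT$ at a finite height, provided that our bounds do not depend on it. On a finite rooted tree, define recursively
\[
S_u=e\prod_{w\text{ child of }u}Z_w,\qquad
Z_w=\begin{cases}e^{2\tau}&\text{if }S_w\le\tau^{-1/2}\quad(w\text{ is \emph{light}}),\\1+\tau S_w&\text{otherwise}\quad(w\text{ is \emph{heavy}}).\end{cases}
\]
We claim that the root $v$ satisfies $\sum_yR(v,y)^2\le S_v^2$. Let $K$ consist of $v$ and the nodes joined to it through heavy nodes only. By induction on the height, Lemma \ref{lem:core} applies to $K$. Since $\sum_{y\in K'}(1+\tau n_y)\le\prod_{y\in K'}e^{1+\tau n_y}$, it gives
\begin{equation}\label{eq:S}
\sum_{y\in K}R(v,y)(1+\tau n_y)\le\sum_{K'\ni v}\tau^{|K'|-1}\prod_{u\in K'}e^{1+2\tau n_u}=S_v.
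\end{equation}
Let $w$ be a light child of $u\in K$ and $y\in T_w$. Splitting an infection path at its last entrance into $T_w$ shows that $R(v,y)\le\tau R(v,u)R_{T_w}(w,y)$. Hence $\sum_yR(v,y)^2\le\sum_{u\in K}R(v,u)^2(1+\tau n_u)\le S_v^2$, as claimed.

Next we bound moments. A heavy node has $Z_w\le2\sqrt\tau S_w$, so $\E[Z_w^4]\le e^{8\tau}+16\tau^2\E[S_w^4]$. If $\E[S_w^4]\le e^4C_1$ and $\delta$ is large, this is at most $e^{9\tau}$. By \eqref{eq:tailj}, a node $u$ with $D^{(j)}$ such children has $\E[S_u^4]\le e^4C_j$. By induction this holds at every height. In particular the root of a copy of $\cT$ is light with probability at least $1/2$.

For $u\in H$, let $S_u$ be computed from the trees attached to $u$. These variables are independent, so $\bar S=2^{|H|}\prod_{u\in H}S_u$ has bounded second moment. Let $K$ consist of $H$ and the nodes joined to it through heavy nodes only. Let $\mathcal F$ be generated by $K$ and the numbers $n_u$. Both $\bar S$ and the upper bound $\bar R$ of Lemma \ref{lem:core} are $\mathcal F$-measurable. Grouping the subtrees $K'$ according to $K'\cap H$, we find as in \eqref{eq:S} that
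\[
\bar R(u,v)\le\tau^{\mathrm{dist}(u,v)}\bar S,\qquad\sum_{y\in K}\bar R(z,y)(1+\tau n_y)\le\bar S.
\]
Splitting a path from a spontaneous infection to $z$ at its first visit to $K$ gives
\[
\rho_z\le\sum_{y\in K}\bar R(z,y)\Big(\alpha+\tau\sum_{w\sim y,\,w\notin K}\rho_w^{T_w}\Big),
\]
where $\rho_w^{T_w}$ is computed in $T_w$ alone. Given $\mathcal F$, each $T_w$ is a cut copy of $\cT$ conditioned to have a light root. So $\E[\rho_w^{T_w}\mid\mathcal F]\le2\bar\rho$, and therefore $\E[\rho_z\mid\mathcal F]\le2\bar\rho\bar S$. We conclude that $\E[R(u,v)\rho_z]\le2\tau^{\mathrm{dist}(u,v)}\bar\rho\,\E[\bar S^2]$. The last claim follows from $R(z,z)\ge1$.
\end{proof}

\subsection{The moment equations}

For $\emptyset\ne B\subseteq H$, let $[H,B]$ be the probability that all nodes of $B$ are infected in the stationary state on $\cT_H$, averaged over the tree. If $H$ is a path, we also write patterns such as $[10*]$, where $1$ means infected, $0$ healthy and $*$ arbitrary. Put $\rho=[1*]$. By monotonicity and Lemma \ref{lem:key}, $\bar\rho\le\rho=O(\bar\rho)$. We abbreviate
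\[
O_k=O(\tau^k\rho+\rho^2).
\]

Lemma \ref{lem:key} implies the following \emph{cutting bound}. Let $\{u,z\}$ be an edge of $H$, and let $v\in H$ lie on the side of $u$, with $\mathrm{dist}(u,v)\ge k-1$. Then deleting this edge changes the state of $v$ with probability $O(\tau^k\rho)$. Indeed, a change requires a transmission from the infected node $z$ to $u$ that is followed by a path to $v$. The expected number of these is $\tau\E[\rho_zR(u,v)]$.

Let $H^v$ be $H$ with a new leaf $v^+$ attached to $v$. Size-biasing $D^{(j)}$ and subtracting $1$ gives $D^{(j+1)}$. So the mean of a sum over the neighbours of $v$ outside $H$ equals $\nu_{\deg v}$ times the mean of the term $v^+$ in $\cT_{H^v}$. Stationarity of the event that all of $B$ is infected therefore gives
\begin{equation}\label{eq:mom}
\begin{split}
|B|\,[H,B]={}&\alpha\one_{|B|=1}+\tau\sum_{v\in B}\ \sum_{w\in H,\,w\sim v}\big([H,B-v+w]-[H,B+w]\big)\\
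&+\sum_{v\in B}\lambda_{\deg v}\big([H^v,B-v+v^+]-[H^v,B+v^+]\big)+O(\rho^2).
\end{split}
\end{equation}
Here $+$ and $-$ stand for adding and removing a node. The error collects terms $\alpha[H,B']$ with $B'\ne\emptyset$. For a single node $b$, the equation reads
\begin{equation}\label{eq:one}
[H,b]=\alpha+\cN(H,b)+\lambda_{\deg b}[H^b,b^+]+O(\rho^2),
\end{equation}
where, writing $bw$ for $\{b,w\}$,
\[
\cN(H,b)=\tau\sum_{w\in H,\,w\sim b}\big([H,w]-[H,bw]\big)-\lambda_{\deg b}[H^b,bb^+].
\]

Let $b$ and $b'$ be leaves of two trees $H$ and $H'$. Let $H_i$ be $H$ with a path of $i$ edges attached at $b$, let $b_i$ be the end of this path, and define $H_i',b_i'$ likewise. Cutting the first edge of each path shows that $[H_k,b_k]-[H_k',b_k']=O_k$. So $k$ applications of \eqref{eq:one} give
\begin{equation}\label{eq:leaf}
[H,b]-[H',b']=\sum_{i=0}^{k-1}\lambda_1^i\big(\cN(H_i,b_i)-\cN(H_i',b_i')\big)+O_k.
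\end{equation}
The \emph{span} of $B$ is the number of edges in the smallest subtree containing $B$.

\begin{lemma}\label{lem:exp}
For all $H$, $B$ and $k\ge0$ there is a polynomial $P$ in $\tau$ and finitely many $\lambda_j$ such that $[H,B]=P\rho+O_k$. Its coefficients are rational and do not depend on $D$. It is divisible by $\tau$ if $|B|\ge2$, and it can be taken to be zero if $B$ has span at least $k$.
\end{lemma}

\begin{proof}
For $k=0$, take $P=0$ and use Lemma \ref{lem:key}. Assume that the lemma holds for $k$. When $|B|\ge2$, the sets in the first sum of \eqref{eq:mom} have span at least that of $B$ minus one. The sets in the second sum have span exactly one more than $B$.

Let $B$ have span at least $k+1$, and drop the negative terms in \eqref{eq:mom}. The first sum, with its factor $\tau$, is $O_{k+1}$. The second sum contains sets of the same size as $B$ and of larger span. After finitely many repetitions, every remaining set contains two nodes at distance at least $2k+1$. Cut an edge in the middle of the path between them. Their states become independent, so by the cutting bound both are infected with probability $O(\rho^2)+O(\tau^{k+1}\rho)$. Hence $[H,B]=O_{k+1}$.

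For any $B$ with $|B|\ge2$, the first sum in \eqref{eq:mom} has the form $\tau P\rho+O_{k+1}$. Downward induction on the span, starting from $k+1$, shows that $[H,B]$ has this form as well. Then so does every $\cN(H,b)$.

Now apply \eqref{eq:leaf} at order $k+1$, with $H'$ a single edge. This gives $[H,b]=(1+\tau P)\rho+O_{k+1}$ for every leaf $b$. For any other node, subtract from \eqref{eq:one} the same equation for $[1*]$. This eliminates $\alpha$ and leaves only terms that have already been expanded.
\end{proof}

\begin{lemma}\label{lem:third}
Suppose that $1\le\Delta\le\delta$ and that $\nu_j=\nu_1+O(\Delta)$ for each fixed $j$. Then
\[
\alpha=\Big((1-\lambda_1)\big(1-\tau+(1-\tfrac13\lambda_1)\tau^2\big)-\lambda_1\tau^2\,\frac{1+3(\nu_2-\nu_1)}6\Big)\rho+O(\Delta\tau^3\rho+\rho^2).
\]
\end{lemma}

\begin{proof}
Write $O_k^*=O(\Delta\tau^k\rho+\rho^2)$. Since $\cN=O_1$, equations \eqref{eq:leaf} and \eqref{eq:one} give $[H,b]=\rho+O_1^*$ for all $b$. Let $u,v,w$ be consecutive nodes of a path in $H$, and omit $H$ from the notation. By \eqref{eq:mom} and the statement on spans in Lemma \ref{lem:exp},
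\[
2[uv]=\tau([u]+[v])+O_2,\quad2[uw]=\tau([uv]+[vw])+O_3,\quad3[uvw]=\tau([uv]+[vw])+O_3.
\]
So $[uv]=\tau\rho+O_2^*$, and the pattern $101$ has probability
\begin{equation}\label{eq:101}
[uw]-[uvw]=\tfrac13\tau^2\rho+O_3^*.
\end{equation}
Inserting this into \eqref{eq:mom} for $B=\{u,v\}$ gives
\begin{equation}\label{eq:11}
[uv]=\tfrac12\tau([u]+[v])-(1-\tfrac13\lambda_1)\tau^2\rho+O_3^*.
\end{equation}

If $b$ has degree $j$, then $\cN(H,b)=(j-\lambda_1)\tau\rho+O_2^*$. By \eqref{eq:leaf}, every leaf has $[H,b]=\rho+O_2^*$. Equation \eqref{eq:one} then shows that in general
\begin{equation}\label{eq:deg}
[H,b]=(1+\theta_j)\rho+O_2^*,\qquad\theta_j=(j-1)\tau+\lambda_j-\lambda_1.
\end{equation}
If $b$ is a leaf whose neighbour has degree $j$, we now have
\[
\cN(H,b)=\tau(1+\theta_j-\tau)\rho-\lambda_1[H^b,bb^+]+O_3^*.
\]
By \eqref{eq:11} and \eqref{eq:deg}, $[H^b,bb^+]$ does not depend on $H$ up to $O_3^*$. So when we compare $[1{*}{*}]$ with $[1*]$ in \eqref{eq:leaf}, only the term $i=0$ contributes. Together with \eqref{eq:11} and \eqref{eq:deg}, this gives
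\[
[1{*}{*}]-[1*]=\tau\theta_2\rho+O_3^*,\qquad[11*]-[11]=\tfrac12\tau\theta_2\rho+O_3^*.
\]
Hence $[10*]=[10]+\frac12\tau\theta_2\rho+O_3^*$.

Up to $O(\rho^2)$, equation \eqref{eq:mom} for a single edge says that $[1*]=\alpha+\tau[10]+\lambda_1[10*]$ and $[11]=\tau[10]+\lambda_1[101]$. Subtracting and using \eqref{eq:101}, we get
\[
\alpha=(1-\lambda_1)[10]-\lambda_1\big(\tfrac12\tau\theta_2-\tfrac13\tau^2\big)\rho+O_3^*.
\]
It remains to substitute $\theta_2=\tau(1+\nu_2-\nu_1)$ and to compute $[10]=\rho-[11]$ from \eqref{eq:11}.
\end{proof}

\begin{theorem}\label{thm:CM}
Let $D$ have mean $\delta\to\infty$ and satisfy \eqref{eq:tail} with a fixed $M$.
\begin{enumerate}
\item For every $k\ge1$ there is a polynomial $P_k$ with rational coefficients, not depending on $D$, such that for large $\delta$ the equation
\[
\tau\nu_1+\tau P_k(\tau,\tau\nu_1,\tau\nu_2,\dots)=1
\]
has a unique root $\tau_k\in(0,2/\delta)$, and $\tau_c=\tau_k+O(\delta^{-k-1})$.
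\item Suppose that $1\le\Delta\le\delta$ and $\nu_j=\nu_1+O(\Delta)$ for each fixed $j$, as is always the case for $\Delta=\delta$. Then
\[
\tau_c=\frac1{\nu_1}-\frac{1+3(\nu_2-\nu_1)}{6\nu_1^3}+O\Big(\frac\Delta{\delta^4}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In the proof of Lemma \ref{lem:exp} we saw that $\cN$ and $[1{*}{*}]-\rho$ have expansions divisible by $\tau$. So \eqref{eq:one} for $[1*]$ gives, for all $\alpha\in(0,1]$ and $\tau\in(0,2/\delta]$,
\begin{equation}\label{eq:state}
|\alpha-Q(\tau)\rho|\le\gamma\rho+C\rho^2,
\end{equation}
with $Q=1-\lambda_1-\tau P_k$ and $\gamma=O(\delta^{-k})$. For the second part, Lemma \ref{lem:third} gives \eqref{eq:state} with an explicit $Q$ and $\gamma=O(\Delta\delta^{-3})$. In both cases $Q(0)=1$ and $Q'=-\nu_1+O(1)$. So $Q$ decreases and has a unique zero in $(0,2/\delta)$.

If $Q(\tau)<-\gamma$, then \eqref{eq:state} forces $\rho\ge|Q(\tau)+\gamma|/C$ for every $\alpha>0$. Letting $\alpha\downarrow0$ and using $\rho=O(\bar\rho)$, we see that the process survives on $\cT$ with positive probability.

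Suppose instead that $c=Q(\tau)-\gamma>0$. Then $\alpha\ge c\rho-C\rho^2$ at all infection rates in $(0,\tau]$. For $\alpha<c^2/(4C)$, this excludes the value $\rho=c/(2C)$. For fixed $\alpha$, $\rho$ is continuous in the infection rate. Indeed, stopping the integral in \eqref{eq:dual} at time $t$ changes $\rho$ by at most $e^{-\alpha t}$, and only finitely many transmissions occur before time $t$. At rate $0$ we have $\rho\le\alpha$. So for small $\alpha$ we must have $\rho<c/(2C)$ at rate $\tau$, and then $\rho\le2\alpha/c$. Letting $\alpha\downarrow0$ shows that the process dies out.

Thus $\tau_c$ lies within $O(\gamma/\delta)$ of the zero of $Q$, which proves the first part. In the second part, the zero satisfies
\[
1-\tau\nu_1=\frac{1+3(\nu_2-\nu_1)}{6\nu_1^2}\big(1+O(1/\delta)\big),
\]
and the formula follows.
\end{proof}

\subsection*{Two examples}

In both examples \eqref{eq:tail} holds with an absolute constant for $\delta\ge1$, and we can take $\Delta=1$. The equation in Theorem \ref{thm:CM}(1) becomes a polynomial equation in $\tau\delta$ and $1/\delta$, with rational coefficients. At $1/\delta=0$ it reduces to $\tau\delta=1$. By the implicit function theorem, $\tau_k$ is a power series in $1/\delta$ with rational coefficients. Hence $\tau_c$ has an asymptotic expansion of this form to all orders.

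\subsubsection*{Constant degree}

For $D=d$ we have $\nu_j=d-j$. For fixed $d$, Friedman's theorem \cite{Fr} states that w.h.p.\ all nontrivial eigenvalues of a uniformly chosen $d$-regular graph are at most $2\sqrt{d-1}+o(1)$ in absolute value. So \eqref{eq:Q} holds with $g=0$. Theorem \ref{thm:CM} and Proposition \ref{prop:main} give the following result.

\begin{corollary}
For constant degree $d$, the critical rate has an asymptotic expansion to all orders in $1/d$, and
\[
\tau_c=\frac1{d-1}+\frac1{3d^3}+O(d^{-4}).
\]
On the uniform random $d$-regular graph, with $\lambda=\tau d>1$ fixed and $d$ large, w.h.p.
\[
\frac{\log\E[T_N]}N=\Phi_0(\lambda)-\frac{2\psi'(2/x_*)-x_*^2}d+O\Big(\frac{\log d}{d^{3/2}}\Big).
\]
\end{corollary}

\subsubsection*{Poisson degrees}

For $D\sim\mathrm{Pois}(\sigma)$ we have $\nu_j=\sigma$ for all $j$. This gives the first result announced in the introduction.

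\begin{corollary}
For $G_{N,\sigma/N}$ and for the configuration model with $\mathrm{Pois}(\sigma)$ degrees, the critical rate has an asymptotic expansion to all orders in $1/\sigma$ with rational coefficients, and
\[
\tau_c(\sigma)=\frac1\sigma-\frac1{6\sigma^3}+O(\sigma^{-4}).
\]
In particular, for every sufficiently large $\sigma$ and every $\tau\ge1/\sigma$ there is $c>0$ such that $\E[T_N]\ge e^{cN}$ w.h.p.
\end{corollary}

Our results need the mean degree to be large, and we have not computed how large. We do not know whether $\tau_c(\sigma)<1/\sigma$ for every $\sigma>1$. For the growth rate we have determined only the first correction, and only for $\tau\sigma$ in compact subsets of $(1,\infty)$. We expect that this rate also has an expansion to all orders, but we have not proved it.

\end{document}
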